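\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ice}{\sigma_{\rm ice}}
\begin{document}

\title{Counting Toric Phases: Brane Diamonds, Square Ice\\ and the Shape of the Toric Diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the toric phases of the $N=1$ gauge theory on D3 branes probing a toric Calabi-Yau threefold. For all toric diagrams of large lattice width, the logarithm of the number of phases is asymptotic to the number of gauge groups times a continuous function $\sigma$ of the affine shape of the diagram. For quadrilaterals $\sigma$ is the entropy of square ice. In particular the $\Z_k\times\Z_l$ orbifolded conifold has $(64/27)^{kl}e^{O(k+l)}$ phases, and oriented brane diamonds describe an exponentially small fraction of them. By gluing tilings we show that Steiner symmetrization cannot decrease $\sigma$. The function vanishes only for triangles and attains its maximum at ellipses. Among centrally symmetric diagrams it attains its minimum at the orbifolded conifolds.
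\end{abstract}

\tableofcontents

\section{Introduction}

Toric duality relates different quiver gauge theories which live on D3 branes at one and the same Calabi-Yau singularity. The theories with equal ranks and a toric superpotential are called toric phases. An early brane realization is due to Aganagic, Karch, L\"ust and Miemiec \cite{AKLM}. They extended the brane box rules of \cite{HZ} to the orbifolded conifold ${\cal C}_{kl}$ by opening each NS5 intersection into a diamond. They also found that a diamond has an orientation, whose reversal acts as Seiberg duality. This gives $2^{kl}$ brane setups for one geometry. Further dualities in this picture were studied in \cite{FHHU}.

Boxes and diamonds were later absorbed into brane tilings \cite{HK,FHKVW}. Every toric diagram has a consistent tiling \cite{Gul,IU2}, and any two are related by dualities \cite{GK}. The phases of a given diagram can be listed by an algorithm of Bocklandt \cite{Boc}, who also described them for all quotients of the conifold. Their number is known for orbifolds of $\mathbb{C}^3$, for the generalized conifolds \cite{Ura,FHZ} and for $Y^{p,q}$ \cite{BHK}. The last two families have diagrams of width one and two. Diagrams with one or two interior points have been treated case by case \cite{HS,Seo}. To our knowledge no growth law is known for diagrams which are large in both directions, other than triangles.

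In this paper we find that law for all toric diagrams. Let $N(\Delta)$ be the number of toric phases of the diagram $\Delta$, and let $F(\Delta)=2\,{\rm Area}(\Delta)$ be the number of gauge groups.

\begin{itemize}
\item[{\bf A.}] {\it There is a function $\sigma$ on planar convex bodies, continuous in the Hausdorff metric and invariant under all invertible affine maps, such that
\begin{equation}\label{main}
\log N(\Delta)=\big(\sigma(\Delta)+o(1)\big)\,F(\Delta).
\end{equation}
The error tends to zero, uniformly in $\Delta$, as the lattice width of $\Delta$ tends to infinity.}

\item[{\bf B.}] {\it If the diagonals of a quadrilateral divide each other in the ratios $(1+s_1):(1-s_1)$ and $(1+s_2):(1-s_2)$, then $\sigma$ is the entropy $\ice(s_1,s_2)$ of square ice with polarization $(s_1,s_2)$. For all $k,l\ge1$,
\begin{equation}\label{ckl}
\Big|\log N({\cal C}_{kl})-kl\log\frac{64}{27}\Big|\le 6(k+l).
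\end{equation}}

\item[{\bf C.}] {\it We have $\sigma(K)=0$ if and only if $K$ is a triangle. Every $K$ satisfies $\sigma(K)\le\sigma({\rm ellipse})$. Every centrally symmetric $K$ satisfies
\[
\sigma(K)\ge\sigma({\rm parallelogram})=\tfrac32\log\tfrac43 .
\]}
\end{itemize}

Sections 2 and 3 introduce the geometries and the gauge theories, and bound the number of phases that can be lost by Higgsing. Section 4 treats quadrilaterals, where the diamond rules can be completed and counted. In section 5 we pass to general diagrams and prove A and B. In section 6 we glue two tilings together and prove C.

\section{The geometries}

\subsection{Toric diagrams}

A toric diagram $\Delta$ is a two-dimensional convex lattice polygon, taken up to translation. Its sides, in counterclockwise order, are vectors $e_1,\dots,e_\nu$. The lattice length of a side is the number of primitive vectors it consists of. The lattice width of $\Delta$ is the minimum of $\max_\Delta u-\min_\Delta u$ over nonzero integral linear forms $u$. We write $F(K)=2\,{\rm Area}(K)$ for any convex body $K$.

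Triangles describe the abelian orbifolds of $\mathbb{C}^3$. The orbifolded conifold
\[
{\cal C}_{kl}:\quad xy=z^l,\quad uv=z^k
\]
has the $k\times l$ rectangle as its diagram.

For a general quadrilateral the diagonals are $D_1=e_2+e_3$ and $D_2=e_3+e_4$, and $\det(D_1,D_2)=F(\Delta)$. Define $s=(s_1,s_2)$ by
\begin{equation}\label{slope}
e_1+e_3=s_1D_1+s_2D_2 .
\end{equation}
Placing the origin at the intersection of the diagonals, one reads off that $D_i$ is cut in the ratio $(1+s_i):(1-s_i)$. Thus $|s_i|<1$, and $s=0$ for parallelograms.

\subsection{Resolutions, orbifolds and fibre sums}

We use three operations on diagrams.
\begin{itemize}
\item A partial resolution replaces $\Delta$ by a lattice polygon $\Delta'\subset\Delta$.
\item An orbifold replaces $\Delta$ by $A\Delta$, where $A$ is an integer matrix with determinant $|A|>0$.
\item Let $K_j=\{y_j^-(x)\le y\le y_j^+(x)\}$, $j=0,1$, be convex bodies over the same interval of the $x$ axis. Their fibre sum is
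\[
K_0\oplus K_1=\{y_0^-(x)+y_1^-(x)\le y\le y_0^+(x)+y_1^+(x)\}.
\]
It is convex, and its area is the sum of the two areas.
\end{itemize}

\section{The gauge theories}

\subsection{Brane tilings and toric phases}

A tiling is a bipartite graph on the oriented torus $T=\R^2/\Z^2$ which has no univalent nodes and whose faces are discs. We count tilings up to isotopy, so the basis of $H_1(T)$ is part of the data. The dual graph is the periodic quiver. Its vertices are the gauge groups and its arrows are the chiral fields. Its faces, which we call tiles, are the black and white terms of the superpotential.

Orient all edges from one colour to the other. A perfect matching $M$ is then a 1-chain, and the classes $[M-M_0]\in H_1(T)=\Z^2$ span the matching polygon.

Join the midpoints of consecutive edges at each node by arcs, running counterclockwise around black nodes and clockwise around white ones. The arcs link up to closed curves, the zig-zag strands. Two strands cross on each edge, and each corner of a tile is cut off by one strand. A {\it toric phase} of $\Delta$ is a tiling with all degrees at least three and the following properties.
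\begin{itemize}
\item[(P1)] The classes of the strands are the primitive vectors making up the sides of $\Delta$, with multiplicity. A strand belonging to $e_i$ is said to have type $i$.
\item[(P2)] Going counterclockwise around any node, one meets strands of distinct types in increasing cyclic order.
\end{itemize}
These are exactly the consistent tilings without mass terms \cite{Gul,IU1}. By (P2), strands of one type are simple and disjoint, and all degrees are at most $\nu$.

The number $N(\Delta)$ of phases is invariant under $GL(2,\Z)$. Identifying phases related by a symmetry of $\Delta$ or by charge conjugation changes it by a factor of at most 24.

A {\it reduction} of a tiling is a sequence of the following steps:
\begin{itemize}
\item[(a)] delete an edge between two different faces (Higgsing);
\item[(b)] delete a univalent node together with its edge;
\item[(c)] contract the two edges at a bivalent node (integrating out a mass term).
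\end{itemize}
Any subgraph whose faces are discs can be reached by (a) and (b). We take three facts about tilings from the literature.
\begin{itemize}
\item[(F1)] Every $\Delta$ has a phase. Each phase has $F(\Delta)$ faces, and its matching polygon is $\Delta$, for a suitable choice of the edge orientation \cite{Gul,IU2}. Euler's formula then shows that it has at most $3F(\Delta)$ edges.
\item[(F2)] Let $\Delta'$ be the convex hull of all lattice points of $\Delta$ but one corner, and suppose that it is two-dimensional. From any consistent tiling with polygon $\Delta$ one can remove edges to obtain a consistent tiling with polygon $\Delta'$ \cite[Theorem 1.1]{IU2}. By iteration and (c), the tiling reduces to a phase of any lattice polygon contained in $\Delta$.
\item[(F3)] Any tiling whose matching polygon has an interior point reduces to a consistent tiling with the same matching polygon \cite[Theorem 1.3]{BIU}.
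\end{itemize}
Fact (F3) is needed only in section 6. Below, $C$ denotes absolute constants and $C_\nu$ denotes constants depending only on the number of sides.

\subsection{Higgsing}

Let $p\ge1$, and let ${\cal T}$ be a set of tilings with at most $F(\Delta)+p$ faces and at most $p$ bivalent nodes, each of which reduces to a phase of $\Delta$. We claim that
\begin{equation}\label{minor}
\log|{\cal T}|\le\log N(\Delta)+Cp\log\big(2+F(\Delta)/p\big).
\end{equation}

First we bound the length of a reduction. Step (a) removes a face, and the other steps preserve the number of faces. So (a) occurs at most $p$ times. The sum $\sum_v\max(3-\deg v,0)$ over the nodes is initially at most $p$. Step (a) raises it by at most two, while (b) and (c) lower it by at least one. So (b) and (c) occur at most $3p$ times in total. The phase is therefore obtained by deleting at most $p$ edges and then contracting a forest of at most $6p$ edges.

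Now run this backwards. Restoring $t$ deleted edges means drawing $t$ non-crossing chords in the faces. A graph with $E$ edges has $2E$ corners, and the chords are specified by distributing $2t$ opening or closing brackets among them. This leaves at most
\begin{equation}\label{brackets}
4^t\binom{2E+2t}{2t}
\end{equation}
possibilities. Restoring contracted edges is the same operation on the dual graph. The colouring can be chosen in two ways. Since $t\le6p$ and $E\le3F(\Delta)+6p$, eq.~(\ref{minor}) follows.

Put $f(\Delta)=\log N(\Delta)/F(\Delta)$. For $\Delta'\subset\Delta$, fact (F2) allows us to apply (\ref{minor}) to $\Delta'$, with ${\cal T}$ the set of phases of $\Delta$ and $p=F(\Delta)-F(\Delta')$. The result is
\begin{equation}\label{higgs}
f(\Delta)\le f(\Delta')+\omega\Big(1-\frac{F(\Delta')}{F(\Delta)}\Big),
\qquad \omega(x)=Cx\log\Big(2+\frac1x\Big).
\end{equation}
The function $\omega$ is increasing on $[0,1]$, with $\omega(0)=0$.

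\section{Brane diamonds and square ice}

The dictionary in the first two subsections rests on known ideas. The labels are the discrete Abel map \cite{Fock}, and the embedding is a periodic version of the plabic tilings of \cite{OPS}. Speyer \cite{Spe} attached bipartite graphs to height functions. For quotients of the conifold, Bocklandt \cite{Boc} obtained the phases as a square grid with diagonals and a third coordinate. We give a derivation because the count requires an exact bijection, with the correct flux, for every quadrilateral.

\subsection{Straightening the quiver}

Lift a phase to the plane and give each quiver vertex a label $d\in\Z^\nu$. One vertex gets the label $0$, and $d_i$ grows by one whenever a strand of type $i$ is crossed from left to right. Let $\epsilon_i$ be the unit vectors. The corners of a black tile have labels $c+\epsilon_i$ and those of a white tile have labels $c-\epsilon_i$. Here $c$ depends on the tile, and $i$ is the type of the strand cutting off the corner. Hence $\sum_id_i=0$. By (P1), translation by $m\in\Z^2$ adds $\det(m,e_i)$ to $d_i$.

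Let $q_1,\dots,q_\nu$ be the vertices of any convex polygon, in counterclockwise order. Place the quiver vertex with label $d$ at $\sum_id_iq_i$. By (P2) each tile is mapped, preserving orientation, onto a translate of $\pm\,{\rm conv}\{q_i:i\in I\}$, where $I$ is its set of types.

This map of the plane is equivariant for the linear map $\phi(m)=\sum_i\det(m,e_i)q_i$. The determinant of $\phi$ is the total area of the tiles, so it is positive. We obtain a branched covering $T\to\R^2/\phi(\Z^2)$ of degree one, that is, a homeomorphism. The quiver is thus embedded with straight arrows and convex tiles.

If $\Delta$ is a triangle, the only possible result is the triangular lattice. We recover the known fact that $N(\Delta)=1$.

\subsection{The complete diamond rules}

For a quadrilateral take $q_1,\dots,q_4=(0,0),(1,0),(1,1),(0,1)$. A quiver vertex sits at $(X,Y)=(d_2+d_3,d_3+d_4)$. Define its height by $h=d_1+d_3$. Then
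\begin{equation}\label{labels}
d=\tfrac12\,(h-X-Y,\ X-Y-h,\ X+Y+h,\ Y-X-h).
\end{equation}
Every tile is a unit square or half of one. So the quiver vertices fill $\Z^2$ and every unit edge is an arrow. Along a unit edge $h$ changes by $\pm1$. We call a function with this property a height function. By (\ref{slope}) it satisfies
\begin{equation}\label{period}
h(x+\lambda)=h(x)+s\cdot\lambda,\qquad
\lambda\in L=\{(\det(m,D_1),\det(m,D_2)):m\in\Z^2\}.
\end{equation}
The lattice $L$ has index $F(\Delta)$ in $\Z^2$.

There are six possibilities for the relative heights at the corners $q_1,\dots,q_4$ of a unit square, and each determines the tiles in that square:
\begin{center}
\begin{tabular}{l|l}
heights & tiles\\ \hline
$(0,-1,0,-1)$ & one black square\\
$(0,1,0,1)$ & one white square\\
$(0,-1,0,1)$ & a black and a white triangle, $I=\{1,2,3\}$\\
$(0,1,0,-1)$ & a black and a white triangle, $I=\{1,3,4\}$\\
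$(0,-1,-2,-1)$ & a black and a white triangle, $I=\{1,2,4\}$\\
$(0,1,2,1)$ & a black and a white triangle, $I=\{2,3,4\}$
\end{tabular}
\end{center}
Orient black tiles counterclockwise and white tiles clockwise. The table then amounts to the following rules.
\begin{itemize}
\item Horizontal fields point downhill and vertical fields point uphill.
\item A square with alternating heights carries a quartic term.
\item Any other square carries a meson on the diagonal joining equal heights, and two cubic terms.
\end{itemize}

Conversely, let $h$ be any height function obeying (\ref{period}). We check that these rules define a phase of $\Delta$. Every tile is an oriented cycle, so adjacent tiles have opposite colours. Define $d$ by (\ref{labels}), with $h(0)=0$, and assign types to the corners according to the table. The change of $d$ along an arrow determines the two types at its ends. Hence types match across arrows, each strand has a constant type, and the types are ordered as in (P2).

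A lifted strand of type $i$ separates two fixed consecutive values of $d_i$. By (\ref{labels}), $d_i$ is weakly monotone along all rows and all columns. The strand therefore crosses each row and each column at most once, and it is not closed. Since $d_i$ is bounded along it, its class $m$ satisfies $\det(m,e_i)=0$. Monotonicity gives all strands of type $i$ the same orientation. The periods of $d_i$ show that their classes add up to $e_i$. This is (P1).

Height functions modulo constants are the states of square ice, the six-vertex model with equal weights. Condition (\ref{period}) puts them on the torus $\Z^2/L$ with polarization $s$. Changing the vertex with label $0$ translates the state. So {\it the phases of $\Delta$ are in bijection with these ice states modulo translations}. If $Z(\Delta)$ denotes the number of states, then
\begin{equation}\label{NZ}
Z(\Delta)/F(\Delta)\le N(\Delta)\le Z(\Delta).
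\end{equation}

For ${\cal C}_{kl}$ we have $s=0$, and $L$ is generated by $(k,k)$ and $(l,-l)$. The setups of \cite{AKLM} have $h=0$ on the even sites, which are the boxes, and $h=\pm1$ on the odd sites, which are the diamonds. The sign is the orientation of the diamond. Mesons appear where opposite orientations touch, as they do in \cite{AKLM}.

Three checks can be done by hand.
\begin{itemize}
\item For $l=1$ the height is a closed walk of $2k$ steps $\pm1$. This is the ordering of $k$ NS and $k$ NS$'$ branes on a circle \cite{Ura}.
\item For $k=l=2$ there are 30 states and $N=6$. Up to symmetry four phases remain, in agreement with \cite{HS}. They have 16, 20, 20 and 24 fields.
\item For $Y^{6,0}$ the torus is $6\times2$. The mean height of a column makes a closed walk of six steps $0,\pm1$. There are 26 such walks up to rotation. They form 18 classes under reversal, the number found in \cite{FHKVW}.
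\end{itemize}

\subsection{Counting the phases of the orbifolded conifold}

Lieb's theorem states that the number of all ice states on a large $n\times n'$ torus is $\exp((\sigma_0+o(1))nn')$, where
\[
\sigma_0=\tfrac32\log\tfrac43 .
\]
See \cite{Lieb}, and \cite{DKKMT} for a complete proof. We transfer it to our torus by reflections.

Use the coordinates $u=X+Y$ and $v=X-Y$. Let $Z_R$ be the number of height functions, modulo constants, on the rectangle $R=\{0\le u\le k,\ 0\le v\le l\}$. Reflections in the sides of $R$ are symmetries of the lattice. The reflected copies of $R$ cover the plane, and each edge lies in exactly one copy.

The boundary of $R$ contains $k+l$ sites. The height difference between two successive ones takes at most three values. Some choice of boundary heights therefore has at least $3^{-k-l}Z_R$ extensions to $R$. We may use any of these extensions, suitably reflected, in each copy of $R$ independently.

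Consider a torus whose periods in the $(u,v)$ plane lie in $2k\Z\times2l\Z$, and which consists of $r$ copies of $R$. On it we have
\begin{equation}\label{reflect}
\big(3^{-k-l}Z_R\big)^r\le\#\{\hbox{states with }s=0\}\le\#\{\hbox{all states}\}\le Z_R^{\,r}.
\end{equation}
Apply this first to $n\times n'$ tori with $n$ and $n'$ divisible by $2kl$, where $r=2nn'/kl$. Lieb's theorem gives
\[
0\le\log Z_R-\tfrac12kl\,\sigma_0\le(k+l)\log3 .
\]
Apply it next to the torus of ${\cal C}_{kl}$, where $r=4$. We obtain
\[
|\log Z({\cal C}_{kl})-2kl\,\sigma_0|\le4(k+l)\log3 .
\]
Since $e^{2\sigma_0}=64/27$ and $\log(2kl)\le k+l$, eq.~(\ref{NZ}) now yields (\ref{ckl}). The $2^{kl}$ diamond setups give a fraction $(27/32)^{kl}e^{O(k+l)}$ of all phases.

\section{General toric singularities}

\subsection{Orbifolding with independent cells}

The usual orbifold construction lifts one tiling to a cover of $T$. We show that different sheets of the cover can carry different phases. Suppose that all $\nu$ sides of $\Delta$ have lattice length at least $n\ge2$. Then, for every $A$,
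\begin{equation}\label{cover}
f(A\Delta)\ge f(\Delta)-\varepsilon_n,\qquad \varepsilon_n=C_\nu\frac{\log n}{n}.
\end{equation}

\subsubsection*{A short skeleton}

Write $F=F(\Delta)$ and take any phase. It has at least $n$ strands of type 1, and no two of them meet the same edge. So one of them meets at most $3F/n$ edges. The same holds for type 2. Push the two corresponding zig-zag paths off the graph to one side. They become closed walks in the quiver, which together use at most $t=6\nu F/n$ arrows.

Let $H$ be the union of the two walks. Their classes are independent, so $H$ is connected and all its faces are discs. The {\it skeleton} of the phase consists of
\begin{itemize}
\item the graph $H$ on the torus, with the directions of its arrows;
\item the types of the two strands crossing each arrow of $H$;
\item the way in which the strands join these crossing points inside each face of $H$.
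\end{itemize}

There are at most $e^{C_\nu t}$ skeletons. Indeed, $H$ is obtained from the torus graph with one vertex and one face by restoring edges, so (\ref{brackets}) leaves at most $e^{Ct}$ choices for $H$ up to homeomorphism. Strands of one type do not cross, so their connections are given by a word of brackets, of total length at most $4t$ for all types. Finally, the skeleton determines the cycles which the strands represent. By (P1) it therefore determines the basis of $H_1(T)$.

It follows that some set ${\cal S}$ of at least $N(\Delta)e^{-C_\nu t}$ phases has a common skeleton.

\subsubsection*{Filling the cover}

Let $T'=\R^2/\,{\rm adj}(A)\Z^2$, where ${\rm adj}(A)=|A|A^{-1}$. This is a cover of $T$ of degree $|A|$. In its natural basis, the lifts of a strand of class $e$ have total class $Ae$. So a phase of $\Delta$ lifts to a phase of $A\Delta$.

Lift $H$ to $H'\subset T'$, and number the lifts of each face of $H$ from 1 to $|A|$. Given $G_1,\dots,G_{|A|}\in{\cal S}$, fill the $j$-th lift of each face with the corresponding piece of the quiver of $G_j$. The colours and types match along $H'$. Each strand crosses $H'$ at the same sequence of points as a strand in the lift of $G_1$, so the two are homotopic. This gives (P1), and (P2) is a local condition. The result is a phase of $A\Delta$.

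The tuple $(G_j)$ can be recovered from this phase once we know the copy of $H'$ inside its quiver. That copy is a set of at most $|A|t$ out of at most $3|A|F$ arrows. Its identification with $H'$ is fixed by the image of one arrow. Together these allow at most $\exp(C|A|t\log(2+F/t))$ choices. Hence
\[
\log N(A\Delta)\ge|A|\big(\log N(\Delta)-C_\nu t\log(2+F/t)\big),
\]
which gives (\ref{cover}).

\subsection{The limit of large diagrams}

We deduce result A from (\ref{higgs}) and (\ref{cover}). Note first that $0\le f\le\omega(1)$, by (F1) and by (\ref{higgs}) with $\Delta'$ a triangle.

\subsubsection*{Existence}

Let $Q$ be a lattice polygon. Fix $n_0\ge2$ and put $m=\lceil n/n_0\rceil$. A translate of $nQ$ lies in $mn_0Q$, and the ratio of the areas tends to one as $n\to\infty$. Therefore
\[
f(nQ)\ge f(mn_0Q)-o(1)\ge f(n_0Q)-\varepsilon_{n_0}-o(1).
\]
Letting first $n$ and then $n_0$ tend to infinity gives $\liminf\ge\limsup$. We define $\sigma(Q)=\lim_nf(nQ)$.

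\subsubsection*{Affine invariance}

All sides of $AnQ$ have lattice length at least $n$. Apply (\ref{cover}) to $nQ$ with the matrix $A$, and to $AnQ$ with the matrix ${\rm adj}(A)$. We get
\[
f(nQ)-\varepsilon_n\le f(AnQ)\le f(|A|\,nQ)+\varepsilon_n .
\]
Consequently
\begin{equation}\label{uniform}
\sup_A|f(AnQ)-\sigma(Q)|\longrightarrow0\qquad(n\to\infty).
\end{equation}
In particular $\sigma(AQ)=\sigma(Q)$. Since $N$ is also invariant under reflections, $\sigma$ extends to rational polygons and is invariant under rational affine maps.

\subsubsection*{Continuity}

In the limit, (\ref{higgs}) holds with $\sigma$ in place of $f$. Let $Q$ and $Q'$ be rational polygons close to a convex body $K$. With a rational interior point of $K$ as origin, we have $(1-\delta)Q\subset Q'$ and $(1-\delta)Q'\subset Q$ for a small rational $\delta$. Scale invariance then gives $|\sigma(Q)-\sigma(Q')|\le\omega(4\delta)$. So $\sigma$ extends continuously to all convex bodies, and the extension is invariant under all invertible affine maps.

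\subsubsection*{Uniformity}

Let $\Delta_j$ be any sequence of diagrams whose lattice widths tend to infinity. It suffices to show that $f(\Delta_j)-\sigma(\Delta_j)\to0$ along a subsequence. By John's theorem and Blaschke's selection theorem we may assume that $\Delta_j=g_j(K_j)$, where $g_j$ is affine and orientation preserving and $K_j$ converges to a convex body $K$. Then $\sigma(\Delta_j)\to\sigma(K)$.

Let $M_j$ be the linear part of $g_j$. Every nonzero vector in the dual of the lattice $M_j^{-1}\Z^2$ has length at least ${\rm width}(\Delta_j)/{\rm diam}(K_j)$, which tends to infinity. Taking a reduced basis, one sees that the covering radius of $M_j^{-1}\Z^2$ tends to zero.

Choose rational polygons $Q_\pm$ close to $K$, with $Q_-\subset{\rm int}\,K$ and $K\subset{\rm int}\,Q_+$. Given $\delta>0$, use (\ref{uniform}) to fix $n$ such that $nQ_\pm$ are lattice polygons and
\[
|f(AnQ_\pm)-\sigma(Q_\pm)|<\delta\qquad\hbox{for all }A.
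\]
Since the covering radius tends to zero, there are integer matrices $A_j$ with $nM_j^{-1}A_j\to{\bf 1}$ and lattice points $z_j$ with $g_j^{-1}(z_j)\to0$. For large $j$ it follows that
\[
z_j+A_jnQ_-\ \subset\ \Delta_j\ \subset\ z_j+A_jnQ_+ .
\]
Put $\delta'=\omega(1-F(Q_-)/F(Q_+))$. Applying (\ref{higgs}) to both inclusions, we find
\[
\sigma(Q_+)-\delta-\delta'\le f(\Delta_j)\le\sigma(Q_-)+\delta+\delta' .
\]
Now let $\delta\to0$ and $Q_\pm\to K$. This gives $f(\Delta_j)\to\sigma(K)$ and proves A.

The condition on the width cannot be dropped. For ${\cal C}_{k1}$ the walks of section 4.2 give $f\to\log2$, which is larger than $\sigma_0$.

\subsection{Quadrilaterals revisited}

For rational $s$, let $Z_n(s)$ count the ice states with polarization $s$ on the $n\times n$ torus, where the numbers $n(1\pm s_i)/2$ are integers. The entropy of square ice is
\[
\ice(s)=\lim n^{-2}\log Z_n(s),
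\]
extended to real $s$ by continuity. It is the quantity studied by the Bethe ansatz in \cite{SYY}.

A quadrilateral is determined by $s$ up to affine maps. For rational $s$ we may therefore choose a lattice representative with $D_1=(n,0)$ and $D_2=(0,n)$. Then $L=n\Z^2$, and (\ref{NZ}) together with A gives $\sigma=\ice(s)$. This completes the proof of B. By (\ref{ckl}), $\ice(0)=\sigma_0$.

We will also need positivity. Take $h(X,Y)=h_1(X)+h_2(Y)$, where $h_i$ is a walk of mean slope $s_i$ with $n(1-|s_i|)/2$ local maxima per period. No two local maxima of $h$ are adjacent, so any subset of them can be lowered by two. Hence
\begin{equation}\label{positive}
\ice(s)\ge\tfrac14(1-|s_1|)(1-|s_2|)\log2>0 .
\end{equation}

\section{Gluing tilings and extremal shapes}

Put $S(K)=F(K)\sigma(K)$. We show in this section that
\begin{equation}\label{super}
S(K_0\oplus K_1)\ge S(K_0)+S(K_1).
\end{equation}
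The idea is to place two tilings side by side on the torus. For tilings presented by words in an affine Weyl group this is concatenation \cite{FM}. Arbitrary phases do not fit together along a cut, so we insert a junction and afterwards restore consistency with (F3).

\subsection{A universal junction}

For $0<r<m$ consider the following planar graph with $r$ rows. It is the trapezoid of the hexagonal lattice familiar from Gelfand-Tsetlin patterns. Row $\rho$ is a path of alternating black and white nodes
\[
B_1,\ W_1,\ B_2,\ \dots,\ W_{m-\rho},\ B_{m-\rho+1}.
\]
For $\rho<r$, the node $W_i$ of row $\rho$ is joined to the node $B_i$ of the next row. The graph is connected and has $O(m^2)$ edges.

After any $r$ black nodes are removed from the first row, the remaining graph has a perfect matching. To see this, let $B_{j_0}$ be the first removed node. Match $B_i$ with $W_i$ for $i<j_0$, and match each remaining $B_i$ with $W_{i-1}$ for $i>j_0$. This leaves $r-1$ white nodes in the row. Match them downwards, which removes $r-1$ black nodes from the next row, and repeat.

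Now suppose that $m$ loose half-edges enter a disc. Attach them in order to $B_1,\dots,B_m$ in the first row. If a half-edge comes from a black node, insert a white bivalent node on it.

Call a set $J$ of half-edges a pattern. Its charge is the number of its members coming from white nodes minus the number coming from black nodes. If exactly the half-edges in $J$ are matched, the number of first-row nodes covered from above is
\[
r={\rm charge}(J)+\#\{\hbox{half-edges from black nodes}\}.
\]
So one junction completes every pattern of a given charge to a matching inside the disc. The condition $0<r<m$ holds as soon as there are two different patterns of that charge.

\subsection{Putting together two phases}

By continuity and affine invariance it is enough to prove (\ref{super}) in the following situation. The $K_j$ are lattice polygons, each has a vertical side, and their non-vertical sides have integer slopes. Put
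\[
P_j={\rm diag}(n,n^2)\,K_j,\qquad P=P_0\oplus P_1 .
\]
These are lattice polygons with $F$ of order $n^3$ and lattice width at least $n$. Their upper and lower boundaries pass through lattice points above every integer abscissa.

Let $G_j$ be any phase of $P_j$. Every boundary lattice point of $P_j$ is the class of a perfect matching of $G_j$. Indeed, matchings for the two ends of a side differ by disjoint cycles, each of class zero or plus or minus the primitive vector of that side. We can switch these cycles one at a time.

The phase $G_j$ has at least $n^2$ strands belonging to a vertical side. One of them, $\gamma_j$, therefore crosses only $O(n)$ edges. Choose a simple horizontal cycle $\gamma_j'$ which meets $\gamma_j$ once, away from the graph. Up to additive constants, the two coordinates $(a,b)$ of a matching in $P_j$ are its signed intersection numbers with $\gamma_j$ and $\gamma_j'$.

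\subsubsection*{The glued tiling}

Cut the two tori along $\gamma_0$ and $\gamma_1$. Join the resulting annuli into one torus, with an empty annulus at each of the two seams. Continue $\gamma_0'$ and $\gamma_1'$ across the empty annuli to form the new horizontal cycle $\gamma'$. Each empty annulus, cut along $\gamma'$, is a disc with $O(n)$ loose half-edges.

Take matchings $M_0$ and $M_1$ of $G_0$ and $G_1$ with the same first coordinate $a$. They induce a pattern in each disc. Its charge is, up to sign, the difference of their intersection numbers with $\gamma_0$ and $\gamma_1$. This difference does not depend on $a$ or on the matchings, while different values of $a$ give different patterns. Insert the junction for this charge into each disc, and call the resulting graph $\widehat G$.

Every such pair $(M_0,M_1)$ extends to a perfect matching of $\widehat G$. The junctions do not meet $\gamma'$. So, up to a fixed translation, this matching has coordinates $(a,b_0+b_1)$. Using matchings on the upper and on the lower boundaries, we see that the matching polygon of $\widehat G$ contains $P$.

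The graph $\widehat G$ is connected and contains cycles in two independent classes, so its faces are discs. It has no univalent nodes and $O(n^2)$ bivalent ones. By Euler's formula it has $F(P)+O(n^2)$ faces. By (F3) and (F2) it reduces to a phase of $P$.

\subsubsection*{The count}

Let ${\cal T}$ be the set of all tilings $\widehat G$ obtained in this way. Eq.~(\ref{minor}) with $p=O(n^2)$ gives
\[
\log|{\cal T}|\le\log N(P)+O(n^2\log n).
\]
To recover $(G_0,G_1)$ from $\widehat G$ it suffices to specify three things: the $O(n^2)$ junction nodes, the pairing of the $O(n)$ half-edges, and the assignment of the two resulting graphs to $P_0$ and $P_1$ together with their homology bases. The last choice is bounded by the finite symmetry groups of the polygons. Altogether there are $e^{O(n^2\log n)}$ possibilities. Hence
\[
\log N(P)\ge\log N(P_0)+\log N(P_1)-O(n^2\log n).
\]
Dividing by $n^3$ and using A, we obtain (\ref{super}).

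\subsection{Ellipses, parallelograms and triangles}

\subsubsection*{The maximum}

Let $\overline K$ be the reflection of $K$ in the $x$ axis. Then $K\oplus\overline K$ is the Steiner symmetral $K^*$ of $K$, stretched vertically by a factor of two. So (\ref{super}) gives
\[
\sigma(K^*)\ge\sigma(K).
\]
By affine invariance this holds for every axis. A suitable sequence of Steiner symmetrizations converges to a disc \cite{Sch}. Continuity then yields $\sigma(K)\le\sigma({\rm ellipse})$.

\subsubsection*{Centrally symmetric diagrams}

Let $K$ be a centrally symmetric polygon. Choose affine coordinates in which it has no vertical side and its leftmost and rightmost vertices are $(\mp1,0)$. The upper boundary $y^+$ is concave and piecewise linear, and it vanishes at $\pm1$. It is thus a sum of positive tent functions $y_i$, one for each upper vertex. The lower boundary is $-y^+(-x)$.

Hence $K$ is the fibre sum of the parallelograms $\{-y_i(-x)\le y\le y_i(x)\}$. Each of them has $\sigma=\sigma_0$, so (\ref{super}) gives $\sigma(K)\ge\sigma_0$. By continuity the bound holds for all centrally symmetric bodies.

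\subsubsection*{The zeros}

Triangles have $\sigma=0$ by section 4.1. Suppose that $K$ is not a triangle. We first find two parallel supporting lines which touch $K$ in single points, such that the chord between these points passes through the interior.

For all but countably many directions, both supporting lines touch in single points and neither is a one-sided tangent at the end of a side. If the chord for such a direction lies in the boundary, it is a side whose two exterior angles add up to more than $\pi$. The total turning of the boundary is $2\pi$, so no two such sides are disjoint. They have at most three endpoints in all. If this occurred for all the directions considered, $K$ would be the convex hull of these points, contrary to assumption.

We can therefore write $K=\{y^-(x)\le y\le y^+(x),\ 0\le x\le1\}$, where $y^\pm$ vanish at both ends and $y^-<0<y^+$ in between. Let $\theta_\xi$ be the tent function of height one with apex at $\xi$. By concavity,
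\[
y^\pm=\pm c_\pm\int\theta_\xi\,d\mu_\pm(\xi),
\]
with constants $c_\pm>0$ and probability measures $\mu_\pm$ on $(0,1)$.

The quadrilaterals $Q_{\xi\xi'}=\{-c_-\theta_{\xi'}\le y\le c_+\theta_\xi\}$ all have the same area as $K$. If the measures have finite support, $K$ is the fibre sum of these quadrilaterals, rescaled vertically by their weights under $\mu_+\times\mu_-$. Eq.~(\ref{super}) then gives
\[
\sigma(K)\ge\iint\sigma(Q_{\xi\xi'})\,d\mu_+(\xi)\,d\mu_-(\xi').
\]
Since $\sigma$ is bounded and continuous, the inequality passes to general measures by weak approximation. The integrand is positive by (\ref{positive}). So $\sigma(K)>0$, which completes the proof of C.

\section{Summary}

The number of toric phases of a wide toric diagram is $\exp((\sigma+o(1))F)$, where $F$ is the number of gauge groups and $\sigma$ depends only on the affine shape of the diagram. In particular, all abelian orbifolds of a given singularity share one growth rate per gauge group in the limit of large width. This rate is positive unless the singularity is an orbifold of $\mathbb{C}^3$.

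For quadrilaterals the orientation of a brane diamond is a special case of an integer height on every gauge group, and $\sigma$ is the entropy of square ice. The orbifolded conifold has $(64/27)^{kl}e^{O(k+l)}$ phases. Its rate $\frac32\log\frac43$ is the minimum over centrally symmetric diagrams. The maximum over all shapes is attained by the ellipse.

We have not computed $\sigma$ for any shape with more than four corners. We have also not shown that ellipses and parallelograms are the only extremal shapes in their classes. Duality frames with unequal ranks lie outside our count.

\begin{thebibliography}{99}
\bibitem{AKLM} M. Aganagic, A. Karch, D. L\"ust and A. Miemiec, {\it Mirror symmetries for brane configurations and branes at singularities}, hep-th/9903093.
\bibitem{HZ} A. Hanany and A. Zaffaroni, {\it On the realization of chiral four-dimensional gauge theories using branes}, hep-th/9801134.
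\bibitem{FHHU} B. Feng, A. Hanany, Y.-H. He and A. Uranga, {\it Toric duality as Seiberg duality and brane diamonds}, hep-th/0109063.
\bibitem{HK} A. Hanany and K. Kennaway, {\it Dimer models and toric diagrams}, hep-th/0503149.
\bibitem{FHKVW} S. Franco, A. Hanany, K. Kennaway, D. Vegh and B. Wecht, {\it Brane dimers and quiver gauge theories}, hep-th/0504110.
\bibitem{Gul} D. Gulotta, {\it Properly ordered dimers, R-charges, and an efficient inverse algorithm}, arXiv:0807.3012.
\bibitem{IU2} A. Ishii and K. Ueda, {\it Dimer models and the special McKay correspondence}, arXiv:0905.0059.
\bibitem{GK} A. Goncharov and R. Kenyon, {\it Dimers and cluster integrable systems}, arXiv:1107.5588.
\bibitem{Boc} R. Bocklandt, {\it Generating toric noncommutative crepant resolutions}, arXiv:1104.1597.
\bibitem{Ura} A. Uranga, {\it Brane configurations for branes at conifolds}, hep-th/9811004.
\bibitem{FHZ} D. Forcella, A. Hanany and A. Zaffaroni, {\it Master space, Hilbert series and Seiberg duality}, arXiv:0810.4519.
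\bibitem{BHK} S. Benvenuti, A. Hanany and P. Kazakopoulos, {\it The toric phases of the $Y^{p,q}$ quivers}, hep-th/0412279.
\bibitem{HS} A. Hanany and R.-K. Seong, {\it Brane tilings and reflexive polygons}, arXiv:1201.2614.
\bibitem{Seo} R.-K. Seong, {\it Brane tilings and polygons with two interior points}, arXiv:2611.27861.
\bibitem{IU1} A. Ishii and K. Ueda, {\it A note on consistency conditions on dimer models}, arXiv:1012.5449.
\bibitem{BIU} C. Beil, A. Ishii and K. Ueda, {\it Cancellativization of dimer models}, arXiv:1301.5410.
\bibitem{Fock} V. Fock, {\it Inverse spectral problem for GK integrable system}, arXiv:1503.00289.
\bibitem{OPS} S. Oh, A. Postnikov and D. Speyer, {\it Weak separation and plabic graphs}, arXiv:1109.4434.
\bibitem{Spe} D. Speyer, {\it Perfect matchings and the octahedron recurrence}, math/0402452.
\bibitem{Lieb} E. Lieb, {\it Residual entropy of square ice}, Phys. Rev. 162 (1967) 162.
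\bibitem{DKKMT} H. Duminil-Copin, K. Kozlowski, D. Krachun, I. Manolescu and T. Tikhonovskaia, {\it On the six-vertex model's free energy}, arXiv:2012.11675.
\bibitem{SYY} B. Sutherland, C. N. Yang and C. P. Yang, {\it Exact solution of a model of two-dimensional ferroelectrics in an arbitrary external electric field}, Phys. Rev. Lett. 19 (1967) 588.
\bibitem{FM} V. Fock and A. Marshakov, {\it Loop groups, clusters, dimers and integrable systems}, arXiv:1401.1606.
\bibitem{Sch} R. Schneider, {\it Convex Bodies: The Brunn-Minkowski Theory}, 2nd ed., Cambridge University Press, 2014, section 10.3.
\end{thebibliography}

\end{document}
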